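\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sgn}{sgn}

\title{A short existence proof for a multi-lane traffic model\\ with an autonomous vehicle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the existence theorem of Goatin and Piccoli for multi-lane traffic coupled to an autonomous vehicle (AV). The approximate solutions solve a system of ODEs, namely the semi-discrete Godunov scheme on a grid that travels with the AV, with zero flux at the AV. One telescoping inequality for the downward jumps bounds the variation of both the densities and the AV speed. One cell entropy inequality gives the entropy condition and identifies the speed of the AV in the limit. No wave-front tracking or analysis of wave interactions is needed.
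\end{abstract}

\section{Introduction}\label{sec:intro}

Macroscopic models of multi-lane traffic assign a balance law to each lane and describe lane changes by source terms~\cite{CC,GR,HR}. A slow or controlled vehicle can be represented by an ODE together with a flux constraint along its trajectory~\cite{DMG,GGLP,LBCG,LP}. Goatin and Piccoli~\cite{GP} combined the two descriptions. Their basic result, \cite[Theorem 1]{GP}, is the existence of entropy weak solutions for the coupled problem, and the purpose of this note is to prove it in a simpler way.

On a road with $M$ lanes, the densities $\brho=(\rho_1,\ldots,\rho_M)$ take values in $\Omega:=\prod_j[0,R_j]$ and obey
\begin{equation}\label{eq:pde}
\begin{cases}
\del_t\rho_j+\del_xF_j(\rho_j)=G_j(\brho):=\dfrac1\tau\big(S_{j-1}(\rho_{j-1},\rho_j)-S_j(\rho_j,\rho_{j+1})\big),\\[4pt]
\rho_j(0,x)=\rho_j^0(x),
\end{cases}
\quad j=1,\ldots,M.
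\end{equation}
Here $\tau>0$, $S_0=S_M=0$ and $F_j(\rho)=\rho v_j(\rho)$, where $v_j$ decreases strictly from $v_j(0)=V_j$ to $v_j(R_j)=0$. An AV with desired speed $u(t)\in[0,V_i]$ drives in lane $i$, where it cannot be overtaken. Its position $y$ satisfies
\begin{subequations}\label{eq:av}
\begin{align}
&\dot y(t)=\min\{u(t),v_i(\rho_i(t,y(t)+))\},\qquad y(0)=y_0,\label{eq:ode}\\
&F_i(\rho_i(t,y(t)\pm))-\dot y(t)\,\rho_i(t,y(t)\pm)\le0.\label{eq:constraint}
\end{align}
\end{subequations}
We work under the following hypotheses.
\begin{itemize}
\item[{\bf (S0)}] For $j=1,\ldots,M-1$, the function $S_j$ is Lipschitz continuous, non-decreasing in its first argument, non-increasing in its second, and zero at $(0,0)$ and at $(R_j,R_{j+1})$.
\item[{\bf (F)}] The functions $F_1,\ldots,F_M$ and $v_i$ are Lipschitz continuous.
\item[{\bf (U)}] The density $w(t):=v_i^{-1}(u(t))$ has finite variation on bounded time intervals.
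\end{itemize}
They hold in the setting of~\cite{GP}, see Remark~\ref{rem:hyp}.

The proof in~\cite{GP} alternates wave-front tracking with an update for the source. It draws on~\cite{GGLP} for a Glimm functional and for the variation of $\dot y$. To recover~\eqref{eq:ode} in the limit, it adapts a series of lemmas from~\cite{LP} on the fronts near the vehicle. We are not aware of another proof.

We discretize in space only, in the frame of the AV. There are two observations. First, the variation of an integrable density is twice the sum of its downward jumps. If the part of the jump at the AV that lies below $w(t)$ is left out, this sum obeys a telescoping inequality whose boundary terms control the variation of the AV speed. Second, since no mass crosses the AV, equation~\eqref{eq:ode} can fail in the limit in only one way: a vanishingly thin platoon holds the AV back while the road ahead is empty. The entropy inequality to the right of the AV excludes this.

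The numerical tools are not new. Modifying the flux at one interface to impose a constraint goes back to~\cite{AGS}, and grids that follow a particle are used in~\cite{ALS}. The closest work in method is that of Sylla~\cite{Sylla}, who proves convergence of a finite volume scheme in the vehicle's frame for a single-lane model in which the trace in the ODE is replaced by a downstream average. The E-flux property is due to Osher~\cite{Osher}, and the telescoping follows Harten~\cite{Harten}. Discounting the non-classical jump is also the idea behind the Glimm functional of~\cite{GGLP,GP}. The last step of our proof is a boundary entropy inequality in the spirit of~\cite{BLN}.

Section~\ref{sec:existence} contains the theorem and its proof, which uses only the Picard--Lindel\"of theorem, Gronwall's lemma and the compactness theorems of Helly and Ascoli--Arzel\`a. Appendix~\ref{app:example}, which is independent of the proof, shows that {\bf (U)} cannot be weakened to $\tv(u)<\infty$. Throughout, $\tau$ is fixed and constants may depend on it. The limit $\tau\to0$, also studied in~\cite{GP}, is not considered.

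\section{Existence of solutions: a moving grid and compactness estimates}\label{sec:existence}

We use the notion of solution of~\cite[Definition 1]{GP}. Each $F_j$ is extended continuously to $\R$ in an arbitrary way, $\sgn0=0$, and $a^\pm=\max\{\pm a,0\}$.

\begin{definition}\label{def:sol}
A pair $(\brho,y)$ solves~\eqref{eq:pde}--\eqref{eq:av} if:
\begin{enumerate}
\item $\brho\in\mathbf{C^0}([0,+\infty[;\Lone(\R;\Omega))$, and $\tv(\brho(t))<\infty$ for every $t>0$;
\item $y\in\mathbf{W^{1,1}_{loc}}(\R^+;\R)$ and $y(0)=y_0$;
\item for all $j$, all $\kappa\in\R$ and all $\varphi\in\mathbf{C^1_c}(\R^2;\R^+)$,
\begin{align}
&\int_{\R^+}\!\int_\R\Big(|\rho_j-\kappa|\,\del_t\varphi+\sgn(\rho_j-\kappa)\big[(F_j(\rho_j)-F_j(\kappa))\,\del_x\varphi+G_j(\brho)\,\varphi\big]\Big)\,dx\,dt\nonumber\\
&\quad+\int_\R|\rho_j^0-\kappa|\,\varphi(0,x)\,dx+2\delta_{ij}\int_{\R^+}\big(F_i(\kappa)-\dot y(t)\kappa\big)^+\varphi(t,y(t))\,dt\ge0;\label{eq:entropy}
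\end{align}
\item the constraint~\eqref{eq:constraint} holds for a.e.\ $t>0$;
\item the differential equation~\eqref{eq:ode} holds for a.e.\ $t>0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Assume {\bf (S0)}, {\bf (F)} and {\bf (U)}, and let $\brho^0\in\Lone(\R;\Omega)$ have finite total variation. For every $\tau>0$ and $y_0\in\R$, problem~\eqref{eq:pde}--\eqref{eq:av} has a solution in the sense of Definition~\ref{def:sol}. Moreover, $\dot y$ has locally finite variation.
\end{theorem}

\begin{remark}\label{rem:hyp}
Theorem~\ref{thm:main} contains~\cite[Theorem 1]{GP}, where the fluxes are concave and $u$ is integrable with finite variation. The argument there uses the constants $\|F_j'\|_\infty$, $\|v_i'\|_\infty$ and $-6/\max F_i''$, so it presupposes {\bf (F)} and $F_i''\le-\beta<0$. In that case $F_i(\rho)+\beta\rho^2/2$ is concave and vanishes at $0$, so $v_i(\rho)+\beta\rho/2$ is non-increasing. Hence $\tv(w)\le2\tv(u)/\beta$, which gives {\bf (U)}. For a flux that is only concave the conclusion can be false, see Appendix~\ref{app:example}.
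\end{remark}

By {\bf (S0)}, the map $G=(G_1,\ldots,G_M)$ is Lipschitz on $\Omega$, say with constant $\Lambda$ for the norm $\sum_j|\cdot|$, and
\begin{equation}\label{eq:G}
G(0)=0,\qquad\sum_jG_j=0,\qquad G_j\ge0\ \text{ if }\rho_j=0,\qquad G_j\le0\ \text{ if }\rho_j=R_j.
\end{equation}

To construct approximate solutions, fix $\eps\in\,]0,1]$ and divide the axis of $z=x-y(t)$ into cells $C_k=[k\eps,(k+1)\eps[$, $k\in\Z$. The unknown $r_{j,k}(t)$ is the density of lane $j$ in $C_k$, and $r_{j,k}(0)$ is the mean of $\rho_j^0(y_0+\cdot)$ over $C_k$. Interface $k$ separates $C_{k-1}$ from $C_k$, so the AV sits at interface $0$ of lane $i$. We call all other interfaces \emph{ordinary}. Set
\begin{equation}\label{eq:speed}
w^\eps(t):=\frac1\eps\int_t^{t+\eps}w,\qquad b:=\max\{w^\eps,r_{i,0}\},\qquad s:=v_i(b),\qquad g_j(a):=F_j(a)-sa.
\end{equation}
Thus $s$ is the speed of the AV and $g_j$ is the flux in its frame. Each $g_j$ is Lipschitz on $[0,R_j]$ with constant $L:=V_i+\max_j\|F_j'\|_\infty$. The scheme is
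\begin{equation}\label{eq:scheme}
\dot r_{j,k}=\frac{h_{j,k}-h_{j,k+1}}{\eps}+G_{j,k},\qquad G_{j,k}:=G_j(r_{1,k},\ldots,r_{M,k}),
\end{equation}
with $h_{i,0}:=0$ and the Godunov flux at ordinary interfaces:
\[
h_{j,k}:=\min_{[r_{j,k-1},\,r_{j,k}]}g_j\quad\text{if }r_{j,k-1}\le r_{j,k},\qquad\quad
h_{j,k}:=\max_{[r_{j,k},\,r_{j,k-1}]}g_j\quad\text{if }r_{j,k-1}\ge r_{j,k}.
\]
We write $r_j^\eps(t,z):=r_{j,k}(t)$ for $z\in C_k$, and we drop the lane index when the lane is fixed.

All sign considerations below rest on two facts. At an ordinary interface, for $\kappa$ in the closed interval between $r_{k-1}$ and $r_k$,
\begin{equation}\label{eq:E}
h_k\le g(\kappa)\ \text{ if }r_{k-1}\le r_k,\qquad h_k\ge g(\kappa)\ \text{ if }r_{k-1}\ge r_k.
\end{equation}
In lane $i$, since $g_i(a)=a\,(v_i(a)-v_i(b))$,
\begin{equation}\label{eq:sign}
g_i(0)=g_i(b)=0,\qquad g_i>0\ \text{ on }]0,b[,\qquad g_i<0\ \text{ on }]b,R_i].
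\end{equation}

\begin{lemma}\label{lem:inv}
System~\eqref{eq:scheme} has a solution in $\mathbf{C^1}([0,+\infty[;\ell^1(\Z)^M)$. It satisfies $0\le r_{j,k}\le R_j$ and $\sum_j\|r_j^\eps(t)\|_1=\sum_j\|\rho_j^0\|_1$.
\end{lemma}

\begin{proof}
In the right-hand side of~\eqref{eq:scheme}, including $b$ and $s$, replace each $r_{j,k}$ by its projection onto $[0,R_j]$. The Godunov flux is $L$-Lipschitz in each state, vanishes when both states do, and is Lipschitz in $s$ with constant $\max\{r_{k-1},r_k\}$. The modified vector field on $\ell^1(\Z)^M$ is therefore continuous in $t$, Lipschitz on bounded sets and of linear growth, so there is a global solution.

If $r_{j,k}\le0$, then~\eqref{eq:E} and $h_{i,0}=0$ give $h_{j,k}\ge0\ge h_{j,k+1}$. Hence $\dot r_{j,k}\ge0$ by~\eqref{eq:G}. If $r_{j,k}\ge R_j$, then $h_{j,k}\le g_j(R_j)\le h_{j,k+1}$, and so $\dot r_{j,k}\le0$. These inequalities also hold for the flux $h_{i,0}=0$, because $g_i(R_i)\le0$, with equality when $r_{i,0}\ge R_i$. Thus the projection never acts. Summing~\eqref{eq:scheme} over $j$ and $k$ shows that the total mass is constant.
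\end{proof}

It is convenient to rewrite~\eqref{eq:scheme} as
\begin{equation}\label{eq:PQ}
\dot r_k=P_k-Q_{k+1}+G_k,\qquad P_k:=\frac{h_k-g(r_k)}\eps,\qquad Q_k:=\frac{h_k-g(r_{k-1})}\eps.
\end{equation}

\begin{lemma}\label{lem:tv}
For each $T>0$ there is a constant $\T$, independent of $\eps$, such that
\[
\sum_j\tv(r_j^\eps(t))\le\T\quad\text{for }t\in[0,T],\qquad\tv(b;[0,T])\le\T.
\]
\end{lemma}

\begin{proof}
Put $d_k:=r_{k-1}-r_k$ at ordinary interfaces and $d_{i,0}:=r_{i,-1}-b$ at the AV. Let
\[
\mathcal V:=\sum_j\tv(r_j^\eps),\qquad D:=\sum_{j,k}d_{j,k}^+,\qquad\Gamma_j:=\sum_k|G_{j,k-1}-G_{j,k}|.
\]
All our sequences vanish as $k\to\pm\infty$. Therefore $\tv(r_j^\eps)=2\sum_k(r_{j,k-1}-r_{j,k})^+$, and
\begin{equation}\label{eq:compare}
2D\le\mathcal V\le2(D+R_i),\qquad|G_{j,k}|\le\Gamma_j,\qquad\sum_j\Gamma_j\le\Lambda\mathcal V.
\end{equation}
The relations below hold for a.e.\ $t$. Series may be differentiated term by term because the solution is $\mathbf{C^1}$ with values in $\ell^1$ and $b$ is locally Lipschitz.

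At an ordinary interface, \eqref{eq:E} says that $P_k,Q_k\ge0$ if $d_k>0$ and $P_k,Q_k\le0$ otherwise. As $\dot d_k=P_{k-1}-P_k+Q_{k+1}-Q_k+G_{k-1}-G_k$, in both cases
\begin{equation}\label{eq:tele}
\frac d{dt}d_k^+\le P_{k-1}^+-P_k^++Q_{k+1}^+-Q_k^++|G_{k-1}-G_k|.
\end{equation}
In a lane $j\ne i$ this telescopes to
\begin{equation}\label{eq:other}
\frac d{dt}\sum_kd_{j,k}^+\le\Gamma_j.
\end{equation}

Now consider lane $i$. Behind the AV, \eqref{eq:sign} shows that $Q_0=-g(r_{-1})/\eps$ is $\ge0$ if $d_0>0$ and $\le0$ otherwise. From $\dot d_0=P_{-1}-Q_0+G_{-1}-\dot b$ we get
\[
\frac d{dt}d_0^+\le P_{-1}^+-Q_0^++(\dot b)^-+\Gamma_i.
\]
Adding~\eqref{eq:tele} for all $k\le-1$ cancels the first two terms on the right:
\begin{equation}\label{eq:left}
\frac d{dt}\sum_{k\le0}d_k^+\le(\dot b)^-+2\Gamma_i.
\end{equation}
Ahead of the AV, $r_0\le b$ gives $P_0=-g(r_0)/\eps\le0$, with equality if $r_0=b$. For a.e.\ $t$, either $\dot b=\dot w^\eps$, or $b=r_0$ and $\dot b=\dot r_0=-Q_1+G_0$. In either case
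\[
(\dot b)^-\le Q_1^++|\dot w^\eps|+\Gamma_i.
\]
The sum of~\eqref{eq:tele} over $k\ge1$ has right-hand side at most $P_0^+-Q_1^++\Gamma_i=-Q_1^++\Gamma_i$. Hence
\begin{equation}\label{eq:right}
\frac d{dt}\sum_{k\ge1}d_k^++(\dot b)^-\le|\dot w^\eps|+2\Gamma_i.
\end{equation}

Adding~\eqref{eq:other}, \eqref{eq:left} and~\eqref{eq:right}, and using~\eqref{eq:compare}, we obtain
\[
\dot D\le|\dot w^\eps|+8\Lambda(D+R_i).
\]
Since $\int_0^T|\dot w^\eps|\le W:=\tv(w;[0,T+1])$, Gronwall's lemma gives
\[
\mathcal V(t)\le e^{8\Lambda T}\Big(\sum_j\tv(\rho_j^0)+2R_i+2W\Big),\qquad t\in[0,T].
\]
Integrating~\eqref{eq:right} now bounds $\int_0^T(\dot b)^-$ independently of $\eps$, and $\tv(b;[0,T])\le R_i+2\int_0^T(\dot b)^-$.
\end{proof}

At an ordinary interface $\eps|P_k|$ and $\eps|Q_k|$ are at most $L|r_{k-1}-r_k|$, and at the AV they are at most $LR_i$. By~\eqref{eq:PQ} and the two lemmas, on $[0,T]$ we therefore have
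\begin{equation}\label{eq:lip}
\eps\sum_{j,k}\big(|P_{j,k}|+|Q_{j,k}|\big)\le2L(\T+R_i),\qquad
\sum_j\|\del_tr_j^\eps\|_1\le2L(\T+R_i)+\Lambda\sum_j\|\rho_j^0\|_1.
\end{equation}

\begin{lemma}\label{lem:entropy}
Fix a lane $j$ and $\kappa\in\R$. Set $\sigma_k:=\sgn(r_k-\kappa)$ and $q_k:=\sigma_k(h_k-g(\kappa))$. For a.e.\ $t$,
\begin{equation}\label{eq:cell}
\eps\frac d{dt}|r_k-\kappa|+q_{k+1}-q_k-\eps\sigma_kG_k\le
\begin{cases}2g(\kappa)^+&\text{if }(j,k)=(i,-1),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:scheme}, the left-hand side equals $(\sigma_{k+1}-\sigma_k)(h_{k+1}-g(\kappa))$. We may assume $\sigma_{k+1}\ne\sigma_k$, so that $\kappa$ lies between $r_k$ and $r_{k+1}$. If interface $k+1$ is ordinary, the product is $\le0$ by~\eqref{eq:E}. At the AV it equals $(\sigma_{-1}-\sigma_0)g(\kappa)$, which is at most $2g(\kappa)$ if $g(\kappa)\ge0$. If $g(\kappa)<0$, then $\kappa>b\ge r_0$ by~\eqref{eq:sign}. Hence $\sigma_0=-1$ and the product is $\le0$.
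\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From here on the discrete quantities carry a superscript $\eps$.

\smallskip\noindent{\bf 1. Compactness.}
By Lemmas~\ref{lem:inv} and~\ref{lem:tv}, estimate~\eqref{eq:lip}, and the theorems of Helly and Ascoli--Arzel\`a, there is a sequence $\eps\to0$ along which
\[
r_j^\eps\to r_j\ \text{ in }\mathbf{C^0}([0,T];\Lloc(\R))\text{ for all }T\text{ and a.e.\ in }(t,z),\qquad b^\eps(t)\to b(t)\ \text{ for all }t\ge0.
\]
By lower semicontinuity, the limits inherit the bounds on the mass, on the variations and on the $\Lone$-Lipschitz constant in time. Also, $w^\eps\to w$ a.e., so $b\ge w$ a.e. Define
\[
s:=v_i(b),\qquad g_j(a):=F_j(a)-sa,\qquad y(t):=y_0+\int_0^ts,\qquad\rho_j(t,x):=r_j(t,x-y(t)),
\]
and $y^\eps(t):=y_0+\int_0^ts^\eps$. Then $s^\eps\to s$ and $y^\eps\to y$ pointwise, and~\eqref{eq:sign} holds for the limits. The speed $\dot y=s$ is bounded and has locally finite variation. Since
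\[
\|\rho_j(t)-\rho_j(t')\|_1\le\|r_j(t)-r_j(t')\|_1+V_i\T|t-t'|\qquad\text{for }t,t'\in[0,T],
\]
points 1 and 2 of Definition~\ref{def:sol} hold.

Fix $j$ and $\kappa$, and let $h^\eps(t,z)$ and $q^\eps(t,z)$ equal $h_k^\eps(t)$ and $q_k^\eps(t)$ for $z\in C_k$. On $C_k$ they differ by at most $\eps|P_k^\eps|$ from $g^\eps(r_k^\eps)$ and $\sgn(r_k^\eps-\kappa)(g^\eps(r_k^\eps)-g^\eps(\kappa))$ respectively. By~\eqref{eq:lip} these errors are $O(\eps)$ in $\Lone(\R)$. Consequently
\begin{equation}\label{eq:fluxlim}
h^\eps\to g_j(r_j),\qquad q^\eps\to\Phi_j(r_j):=\sgn(r_j-\kappa)\big(g_j(r_j)-g_j(\kappa)\big)\qquad\text{in }\Lloc([0,+\infty[\,\times\R).
\end{equation}

\smallskip\noindent{\bf 2. The entropy inequality.}
Multiply~\eqref{eq:cell} by $\varphi_k(t):=\varphi(t,y^\eps(t)+k\eps)\ge0$, sum over $k$ and integrate in time. Integrating and summing by parts,
\begin{align*}
&\int_{\R^+}\eps\sum_k\Big(|r_k^\eps-\kappa|\,\dot\varphi_k+q_k^\eps\,\frac{\varphi_k-\varphi_{k-1}}\eps+\sigma_k^\eps G_k^\eps\varphi_k\Big)dt\\
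&\qquad+\eps\sum_k|r_k^\eps(0)-\kappa|\,\varphi_k(0)+2\delta_{ij}\int_{\R^+}g_i^\eps(\kappa)^+\varphi_{-1}\,dt\ge0.
\end{align*}
The step functions with values $\varphi_k$, $\dot\varphi_k$ and $(\varphi_k-\varphi_{k-1})/\eps$ on $C_k$ are uniformly bounded and supported in a fixed compact set. They converge pointwise to $\varphi$, $\del_t\varphi+s\,\del_x\varphi$ and $\del_x\varphi$, evaluated at $(t,y(t)+z)$. For all but countably many $\kappa$ the set $\{r_j=\kappa\}$ is null, and then $\sgn(r_j^\eps-\kappa)\to\sgn(r_j-\kappa)$ a.e. For such $\kappa$, by~\eqref{eq:fluxlim} and the identity
\[
s\,|r_j-\kappa|+\Phi_j(r_j)=\sgn(r_j-\kappa)\big(F_j(r_j)-F_j(\kappa)\big),
\]
the limit inequality is~\eqref{eq:entropy}. For the remaining $\kappa$, approach $\kappa$ from above and from below through such values and average the two limits. This proves point 3.

\smallskip\noindent{\bf 3. The constraint.}
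We now work in lane $i$ and write $r_\pm(t):=r_i(t,0\pm)=\rho_i(t,y(t)\pm)$. Let $I\subset\R^+$ be a bounded interval and $K:=R_i+|I|\,\|G_i\|_\infty$. Sum~\eqref{eq:scheme} over the cells between interface $0$ and the left end of the cell containing $z$, and integrate over $I$. Since $h_0^\eps=0$,
\[
\Big|\int_Ih^\eps(t,z)\,dt\Big|\le K(|z|+\eps).
\]
Average over $z\in\,]0,\delta[$ or $z\in\,]-\delta,0[$, let $\eps\to0$ using~\eqref{eq:fluxlim}, and then let $\delta\to0$. This gives $\int_Ig_i(r_\pm)\,dt=0$. As $I$ is arbitrary,
\begin{equation}\label{eq:zero}
g_i(r_\pm(t))=0\qquad\text{for a.e.\ }t,
\end{equation}
which is point 4, with equality.

\smallskip\noindent{\bf 4. The equation of the AV.}
The same summation applied to~\eqref{eq:cell} gives $\int_Iq^\eps(t,z)\,dt\le\int_Iq_0^\eps\,dt+Kz$ for $z>0$, where $q_0^\eps=-\sgn(r_{i,0}^\eps-\kappa)\,g_i^\eps(\kappa)$ is bounded. Passing to the limit as in Step 3, with Fatou's lemma on the right, we find that for a.e.\ $t$ and all rational $\kappa$
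\begin{equation}\label{eq:bdry}
\Phi_i(r_+(t))\le\limsup_{\eps\to0}q_0^\eps(t).
\end{equation}
Fix a time at which~\eqref{eq:zero} and~\eqref{eq:bdry} hold and $w^\eps\to w$. We claim that $b=\max\{w,r_+\}$.

We know that $b\ge w$, and $r_+\in\{0,b\}$ by~\eqref{eq:zero} and~\eqref{eq:sign}. So the claim can fail only if $r_+=0$ and $b>w$. In that case $b^\eps>w^\eps$ for small $\eps$, whence $r_{i,0}^\eps=b^\eps\to b$. For a rational $\kappa\in\,]0,b[$, inequality~\eqref{eq:bdry} then reads $g_i(\kappa)\le-g_i(\kappa)$, contradicting~\eqref{eq:sign}. The claim follows, and therefore
\[
\dot y=v_i(b)=v_i(\max\{w,r_+\})=\min\{u,v_i(r_+)\}\qquad\text{a.e.}
\]
This is point 5.
\end{proof}

\begin{appendices}

\section{Non-existence for a degenerate concave flux}\label{app:example}

We show that a smooth, strictly concave flux and an integrable control of finite variation do not by themselves guarantee a solution in the sense of Definition~\ref{def:sol}. Take $M=1$, $v(\rho)=1-\rho^2$ on $[0,1]$ and $y_0=0$, so that $F''(0)=0$. For $t\in[0,1[$ put
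\[
\theta:=10-\log(1-t),\qquad w(t):=\frac{2+\sin(\theta/10)}\theta,\qquad u(t):=1-w(t)^2,
\]
and let $u=0$ for $t\ge1$. Since $d(w^2)/d\theta=O(\theta^{-2})$, the control is integrable and has finite variation. On the other hand, $w$ has infinite variation on $[0,1[$, and it satisfies $0<w\le3/10$ and $(1-t)\dot w/w\le1/10$. Let $\rho^0=w(0)$ on $[-1,0]$ and $\rho^0=0$ elsewhere, and set $y(t):=\int_0^tu$.

The characteristic that leaves the AV at time $\xi$ with value $w(\xi)$ is $X(t,\xi)=y(\xi)+(t-\xi)(1-3w(\xi)^2)$. For $\xi<t\le1$,
\[
\del_\xi X=2w(\xi)^2\big(1-3(t-\xi)\dot w(\xi)/w(\xi)\big)>0,
\]
so these lines do not cross. Define $\rho(t,X(t,\xi)):=w(\xi)$, set $\rho:=w(0)$ between the admissible shock $x=-1+t\,v(w(0))$ and $X(t,0)$, and set $\rho:=0$ elsewhere. Then $\rho\in\mathbf{C^0}([0,1];\Lone)$ is an entropy solution in $\{x<y(t)\}$, its relative flux $F(\rho)-\dot y\rho$ vanishes at $y(t)-$, and $\tv(\rho(1))=\infty$.

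Suppose that $(\tilde\rho,\tilde y)$ satisfies Definition~\ref{def:sol}. The choices $\kappa=0$ and $\kappa=1$ in~\eqref{eq:entropy} show that $\tilde\rho$ is a weak solution on the whole line. Its relative flux vanishes at $\tilde y(t)+$ by points 4 and 5, and hence at $\tilde y(t)-$ by the Rankine--Hugoniot condition. The road ahead of the AV thus stays empty, and $\tilde y=y$. In $\{x<y(t)\}$, Kru\v zkov's inequality~\cite{Kruzkov} gives
\[
\del_t|\rho-\tilde\rho|+\del_x\big[\sgn(\rho-\tilde\rho)(F(\rho)-F(\tilde\rho))\big]\le0.
\]
On integration the boundary term at $y(t)-$ vanishes, because both relative fluxes do. Therefore $\tilde\rho(1)=\rho(1)$, which contradicts point 1.

\end{appendices}

\end{document}
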